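\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\title[The cuspidal relation for double zeta values]{A telescoping proof of the cuspidal relation for double zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relation of Ma and Tasaka between cusp forms and double zeta values with odd indices is derived from Cauchy's theorem, a geometric series and a telescoping sum.
\end{abstract}

\maketitle

\section{Introduction}

For integers $r\ge1$ and $s\ge2$, the double zeta value of weight $r+s$ is the number
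\[ \zeta(r,s)=\sum_{0<m<n}\frac{1}{m^rn^s}. \]
Modular forms on ${\rm SL}_2(\Z)$ give rise to linear relations among these numbers.
This was observed by Zagier \cite{Z} and made explicit by Gangl, Kaneko and Zagier \cite{GKZ}; see \cite{BS,H,M,T1} for later work and \cite{T2} for a survey.
Ma and Tasaka \cite[Theorem 3.1]{MT} found that for a cusp form of weight $k$ the relation takes an exact and very simple shape once $\frac12\zeta(k)$ is added to each double zeta value.
The purpose of this note is to give a short direct proof of their theorem (see Theorem \ref{main}).
Its motivic version, which is also established in \cite{MT}, will follow in a few lines (see Corollary \ref{cor:motivic}).
The results of \cite{MT} in odd weight and in depth 3 are not considered here.

The earlier proofs known to us rest on two theorems: the relation of Gangl, Kaneko and Zagier, which comes from the double shuffle relations, and the extra relation of Kohnen and Zagier \cite{KZ} among the periods of a cusp form, which comes from Haberland's formula.
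Our proof of Theorem \ref{main} uses neither of them, and it involves no double shuffle relations, Eisenstein series, Petersson products or Bernoulli numbers.
The point is that the classical three-term relation for periods remains true when the cusp form is integrated against rational functions in place of polynomials.
This turns the double series in question into a telescoping one.
The two lemmas we need are proved in Section 2.

\section{Preliminaries}

\subsection{Period polynomials}

Throughout, $k\ge4$ is even and $f$ belongs to the space $S_k$ of cusp forms of weight $k$ on ${\rm SL}_2(\Z)$.
In a sum over $r+s=k$, both indices are positive integers.
Put $L_f^\ast(s)=\int_0^\infty f(it)t^{s-1}dt$.
As in \cite{MT}, the even period polynomial of $f$ is
\[ P_f^+(x,y)=\sum_{\substack{r+s=k\\ r,s:{\rm odd}}}(-1)^{\frac{s-1}{2}}\binom{k-2}{s-1}L_f^\ast(s)\,x^{r-1}y^{s-1}, \]
and the numbers $a_{r,s}(f)$ are given by
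\begin{equation}\label{eq:def_a}
P_f^+(x+y,x)=\sum_{r+s=k}\binom{k-2}{r-1}a_{r,s}(f)\,x^{r-1}y^{s-1}.
\end{equation}

Let $\mathcal R\subset\C(\tau)$ be the space of rational functions whose poles lie in $\R\cup\{\infty\}$.
For $h\in\mathcal R$ we write
\[ \br{h}=\br{h(\tau)}=\frac12\int_0^\infty f(it)\big(h(it)+h(-it)\big)\,dt. \]
The integral converges absolutely, since $f(it)$ decays faster than any power of $t$ at both $0$ and $\infty$.
The bracket always acts on the variable $\tau$, and clearly $\br{h(-\tau)}=\br{h(\tau)}$.
The binomial theorem gives $P_f^+(x,y)=\br{(x+\tau y)^{k-2}}$.
Hence $P_f^+(x+y,x)=\br{((\tau+1)x+y)^{k-2}}$, that is,
\begin{equation}\label{eq:a}
a_{r,s}(f)=\br{(\tau+1)^{r-1}}.
\end{equation}

\subsection{Key lemma}

For $h\in\mathcal R$, put $h^\ast(\tau)=\tau^{k-2}h(1/\tau)\in\mathcal R$.
When $h$ is a polynomial of degree at most $k-2$, the next lemma is the usual three-term relation for even periods.
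The usual proof applies to every $h\in\mathcal R$.

\begin{lemma}\label{lem:key}
For $h\in\mathcal R$, we have
\[ \br{h^\ast(\tau+1)}=\br{h(\tau+1)}-\br{h(\tau)}. \]
\end{lemma}

\begin{proof}
All integrals are taken along hyperbolic geodesics.
Since $f$ has period 1, we have
\[ 2i\br{h(\tau+1)}=\sum_{\eps=\pm1}\int_0^{i\infty}f(\tau)h(1+\eps\tau)\,d\tau=\sum_{\eps=\pm1}\int_\eps^{i\infty}f(\tau)h(\eps\tau)\,d\tau. \]
Apply this to $h^\ast$ and substitute $\tau\mapsto-1/\tau$, which turns $f(\tau)\tau^{k-2}d\tau$ into $f(\tau)d\tau$.
After replacing $\eps$ by $-\eps$, we get
\[ 2i\br{h^\ast(\tau+1)}=\sum_{\eps=\pm1}\int_\eps^{i\infty}f(\tau)\tau^{k-2}h(\eps/\tau)\,d\tau=\sum_{\eps=\pm1}\int_\eps^{0}f(\tau)h(\eps\tau)\,d\tau. \]
By Cauchy's theorem on the triangles with vertices $0,\eps,i\infty$, the first expression minus the second is $\sum_\eps\int_0^{i\infty}f(\tau)h(\eps\tau)d\tau=2i\br{h}$.
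The vertices contribute nothing, even if $h(\eps\tau)$ has a pole there.
Indeed, $f$ decays exponentially at $i\infty$, and the formula $f(\tau)=(\tau-\alpha)^{-k}f(-1/(\tau-\alpha))$ shows that, inside the triangle, it decays faster than any power of $\tau-\alpha$ at $\alpha\in\{0,\eps\}$.
\end{proof}

By \eqref{eq:a}, the case $h=1$ reads
\begin{equation}\label{eq:last}
a_{k-1,1}(f)=0.
\end{equation}

\subsection{A telescoping sum}

For $x\in\R$, set
\[ g(x)=\br{\frac{1}{x+\tau}}=\br{\frac{1}{x-\tau}}=\int_0^\infty f(it)\,\frac{x}{x^2+t^2}\,dt \]
and
\[ D(x)=\frac{g(x+1)+g(x-1)}{2}-g(x). \]
From now on, a prime on a sum means that the terms with $m=n$ are counted with weight $\frac12$.

\begin{lemma}\label{lem:tel}
(i) The functions $g(x)$ and $x^2D(x)$ are bounded for $x>0$.\\
(ii) For every integer $n\ge1$, we have
\[ \sum_{m\ge1}D\Big(\frac mn\Big)+\sideset{}{'}\sum_{1\le m\le n}g\Big(\frac mn\Big)=0. \]
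\end{lemma}

\begin{proof}
The kernel $x/(x^2+t^2)$ is bounded in absolute value by $1/(2t)$ and by $1/|x|$, and its derivative in $x$ by $1/x^2$.
Hence $g$ is bounded on $\R$, and as $x\to\infty$ we have $g(x)\to0$ and $g'(x)=O(x^{-2})$.
This gives (i).

For (ii), put $c_j=g(j/n)$ for $j\in\Z$, so that $c_{-j}=-c_j$ and $c_j\to0$ as $j\to\infty$.
Since $2D(m/n)=(c_{m+n}-c_m)-(c_m-c_{m-n})$, the series telescopes:
\[ 2\sum_{m\ge1}D\Big(\frac mn\Big)=-\sum_{j=1}^{n}c_j+\sum_{j=1-n}^{0}c_j=-2\sum_{j=1}^{n-1}c_j-c_n. \qedhere \]
\end{proof}

\section{Double zeta values and cusp forms}

\subsection{Statement of results}

Following \cite{MT}, we use Yamamoto's interpolated value
\[ \zeta^{\frac12}(r,s)=\zeta(r,s)+\frac12\zeta(r+s)=\sideset{}{'}\sum_{0<m\le n}\frac{1}{m^rn^s}. \]

\begin{theorem}[Ma and Tasaka]\label{main}
Let $f\in S_k$, and let $a_{r,s}(f)$ be as in \eqref{eq:def_a}.
Then
\begin{equation}\label{eq:main}
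\sum_{\substack{r+s=k\\ r\ge1:{\rm odd}\\ s\ge3:{\rm odd}}}a_{r,s}(f)\,\zeta^{\frac12}(r,s)=0.
\end{equation}
\end{theorem}

For the cusp form of weight 12, the relation is computed in \cite{MT} to be a multiple of
\begin{align*}
&22680\zeta^{\frac12}(1,11)+13006\zeta^{\frac12}(3,9)-29145\zeta^{\frac12}(5,7)\\
&\qquad-35364\zeta^{\frac12}(7,5)+22680\zeta^{\frac12}(9,3)=0.
\end{align*}

Let $\zeta^\m$ denote the motivic multiple zeta values of Brown \cite{B}, and let $\mathcal H_k$ be the $\Q$-vector space spanned by those of weight $k$.

\begin{corollary}[Ma and Tasaka]\label{cor:motivic}
The relation \eqref{eq:main} holds in $\mathcal H_k\otimes\C$ when $\zeta^{\frac12}(r,s)$ is replaced by $\zeta^\m(r,s)+\frac12\zeta^\m(k)$.
\end{corollary}

Let us compare our approach with the earlier ones.
The proof in \cite[\S3.2]{MT} is phrased in terms of Brown's structure theorem for motivic multiple zeta values.
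With the motivic language removed, it has three steps.
First, \cite[Theorem 3]{GKZ} and the harmonic product show that six times the left-hand side of \eqref{eq:main} equals
\begin{equation}\label{eq:old}
\sum_{\substack{r+s=k\\ r,s:{\rm even}}}a_{r,s}(f)\zeta(r)\zeta(s)+\zeta(k)\sum_{r+s=k}a_{r,s}(f).
\end{equation}
Second, a computation with Bernoulli numbers \cite[Appendix B]{MT} identifies \eqref{eq:old}, up to a nonzero factor, with the linear form in the periods of $f$ that occurs in \cite[Theorem 9 (ii)]{KZ}.
Third, that theorem says that this linear form vanishes; it is proved by applying an extension of Haberland's formula to the Petersson product of $f$ with the Eisenstein series (see also \cite[\S7]{PP}).
Theorem \ref{main} is also the constant term of Tasaka's identity for double Eisenstein series \cite{T1}, whose proof uses the same two results of \cite{GKZ,KZ} together with a decomposition formula of Popa.
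The proof below takes none of these steps and relies only on Section 2.

\subsection{Proof of Theorem \ref{main}}

We express the general term of the double series in \eqref{eq:main} through $g$, and then sum.

\begin{proof}[Proof of Theorem \ref{main}]
For $x>0$, let
\[ h_x(\tau)=\frac{x}{x^2-\tau^2}=\frac12\left(\frac{1}{x+\tau}+\frac{1}{x-\tau}\right). \]
By the definition of $g$, we have $\br{h_x}=g(x)$ and $\br{h_x(\tau+1)}=\frac12(g(x+1)+g(x-1))$.
Together with Lemma \ref{lem:key}, this gives
\begin{equation}\label{eq:hx}
\br{h_x(\tau+1)}=g(x)+D(x),\qquad \br{h_x^\ast(\tau+1)}=D(x).
\end{equation}
Note that $h_{1/x}^\ast(\tau)=-\tau^kh_x(\tau)$.
For integers $m,n\ge1$, summing a finite geometric series with ratio $(n\tau/m)^2$ therefore yields
\[ \sum_{\substack{r+s=k\\ r,s:{\rm odd}}}\frac{\tau^{r-1}}{m^rn^s}=\left(\frac{1}{n^k}-\frac{\tau^k}{m^k}\right)h_{m/n}(\tau)=\frac{h_{m/n}(\tau)}{n^k}+\frac{h_{n/m}^\ast(\tau)}{m^k}. \]
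Replace $\tau$ by $\tau+1$ and take brackets.
By \eqref{eq:a} and \eqref{eq:hx}, we obtain
\begin{equation}\label{eq:term}
\sum_{\substack{r+s=k\\ r,s:{\rm odd}}}\frac{a_{r,s}(f)}{m^rn^s}=\frac{1}{n^k}\,g\Big(\frac mn\Big)+\frac{1}{n^k}\,D\Big(\frac mn\Big)+\frac{1}{m^k}\,D\Big(\frac nm\Big).
\end{equation}

Now sum \eqref{eq:term} over $0<m\le n$, with weight $\frac12$ on the diagonal.
The term $s=1$ is absent by \eqref{eq:last}, so on the left we get the left-hand side of \eqref{eq:main}.
On the right, all three series converge absolutely, because $k\ge4$ and Lemma \ref{lem:tel} (i) gives $n^{-k}g(m/n)=O(n^{-k})$ and $n^{-k}D(m/n)=O(m^{-2}n^{2-k})$ for all $m,n\ge1$.
After interchanging $m$ and $n$ in the third series, the second and third combine into a single sum over all $m,n\ge1$.
The total is therefore
\[ \sum_{n\ge1}\frac{1}{n^k}\left(\ \sideset{}{'}\sum_{1\le m\le n}g\Big(\frac mn\Big)+\sum_{m\ge1}D\Big(\frac mn\Big)\right), \]
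and each term vanishes by Lemma \ref{lem:tel} (ii).
\end{proof}

\subsection{Proof of Corollary \ref{cor:motivic}}

We use three standard facts, all of which are also used in \cite{MT}.
There is a $\Q$-linear period map $\mathcal H_k\to\R$ sending each convergent $\zeta^\m$ to the corresponding $\zeta$.
For $r,s$ even with $r+s=k$, the product $\zeta^\m(r)\zeta^\m(s)$ lies in $\Q\zeta^\m(k)$ (for these two facts, see \cite[\S\S2--3]{B}).
Finally, with shuffle regularization and $\zeta^\m(1)=0$, the double shuffle relations
\begin{align*}
\zeta^\m(r)\zeta^\m(s)&=\zeta^\m(r,s)+\zeta^\m(s,r)+\zeta^\m(k)\\
&=\sum_{u+v=k}\left(\binom{v-1}{r-1}+\binom{v-1}{s-1}\right)\zeta^\m(u,v)
\end{align*}
hold for all $r+s=k$ (see \cite{G,R}).

\begin{proof}[Proof of Corollary \ref{cor:motivic}]
It suffices to show that the motivic sum equals $c\,\zeta^\m(k)$ for some $c\in\C$, since the period map and Theorem \ref{main} then force $c=0$.
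This congruence is due to Gangl, Kaneko and Zagier.
We include their argument, rewritten with our bracket (compare \cite[\S2]{H}).

Consider the polynomials
\[ Z(x,y)=\sum_{r+s=k}\zeta^\m(r,s)x^{r-1}y^{s-1},\qquad \Pi(x,y)=\sum_{r+s=k}\zeta^\m(r)\zeta^\m(s)x^{r-1}y^{s-1} \]
with coefficients in $(\mathcal H_k/\Q\zeta^\m(k))\otimes\C$, and extend the bracket linearly.
Both are homogeneous of even degree $k-2$.
By the facts above, $\Pi$ is even in each variable and
\begin{equation}\label{eq:ds}
\Pi(x,y)=Z(x,y)+Z(y,x)=Z(x,x+y)+Z(y,x+y).
\end{equation}
Put $z=\br{Z(\tau,1)}$, $p=\br{\Pi(\tau+1,1)}$ and, for $\eps=\pm1$,
\[ A_\eps=\br{Z(\tau+1,\eps)}=\sum_{r+s=k}\eps^{s-1}a_{r,s}(f)\zeta^\m(r,s). \]
By \eqref{eq:last}, we have to show that $A_1+A_{-1}=0$.

For $h(\tau)=Z(\tau,\eps)=Z(\eps\tau,1)$, we have $\br{h}=z$ and $h^\ast(\tau)=Z(\eps,\tau)=\Pi(\tau,1)-h(\tau)$.
Thus Lemma \ref{lem:key} reads $p-A_\eps=A_\eps-z$, so that
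\[ 2A_1=2A_{-1}=p+z. \]
Next, adding Lemma \ref{lem:key} for $h$ and for $h^\ast$ shows that $\br{h^\ast}=-\br{h}$ for every $h$.
Hence \eqref{eq:ds} at $(x,y)=(\tau+1,-1)$ gives
\[ p=\br{Z(\tau+1,\tau)}+\br{Z(-1,\tau)}=-\br{Z(\tau+1,1)}-\br{Z(\tau,-1)}=-A_1-z. \]
It follows that $2A_1=2A_{-1}=-A_1$, and so $A_1=A_{-1}=0$.
\end{proof}

\section{Further remarks}

The polynomial case of Lemma \ref{lem:key} cannot by itself imply Theorem \ref{main}.
The polynomial $x^{k-2}-y^{k-2}$ satisfies the same period relations as $P_f^+$, but for it \eqref{eq:def_a} gives $a_{r,s}=1$ for all $s\ge2$, and the sum in \eqref{eq:main} is positive.
In the earlier proofs the missing information about $f$ is supplied by the Kohnen--Zagier relation.
Here it is supplied by Lemma \ref{lem:key} for the functions $h_x$, which have poles.
One can accordingly reverse the order of deduction.
Theorem \ref{main}, combined with the first two of the three steps recalled in Section 3.1, proves \cite[Theorem 9 (ii)]{KZ} without the Petersson product.

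Our tools have precedents.
The function $g$ is an analogue, for holomorphic forms, of the integral transform by which Lewis and Zagier \cite{LZ} attach a period function to a Maass form; they too obtain a three-term equation by moving the path of integration.
Generating polynomials of double zeta values appear in the three-term equation of the higher Herglotz functions of Vlasenko and Zagier \cite{VZ}, which are lattice sums of simple fractions similar to $n^{-k}h_{m/n}$.
Summing a termwise identity over lattice points so that almost everything cancels is the device of Zagier's elementary proof of Euler's relations among the even zeta values (see \cite{Z}).
We are not aware of an earlier appearance of the identity \eqref{eq:term}, or of its use to prove Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BS} S.~Baumard, L.~Schneps, \emph{Period polynomial relations between double zeta values}, Ramanujan J. {\bf 32} (2013), 83--100.

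\bibitem{B} F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. {\bf 175} (2012), 949--976.

\bibitem{GKZ} H.~Gangl, M.~Kaneko, D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific (2006), 71--106.

\bibitem{G} A.~B.~Goncharov, \emph{Periods and mixed motives}, arXiv:math/0202154.

\bibitem{H} M.~Hirose, \emph{Colored double zeta values and modular forms of general level}, arXiv:2205.08507.

\bibitem{KZ} W.~Kohnen, D.~Zagier, \emph{Modular forms with rational periods}, in: Modular forms (Durham, 1983), Ellis Horwood (1984), 197--249.

\bibitem{LZ} J.~Lewis, D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. {\bf 153} (2001), 191--258.

\bibitem{M} D.~Ma, \emph{Period polynomial relations between formal double zeta values of odd weight}, arXiv:1409.7717.

\bibitem{MT} D.~Ma, K.~Tasaka, \emph{Relationships between multiple zeta values of depths 2 and 3 and period polynomials}, arXiv:1707.08178.

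\bibitem{PP} V.~Pa\c{s}ol, A.~A.~Popa, \emph{Modular forms and period polynomials}, arXiv:1202.5802.

\bibitem{R} G.~Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES {\bf 95} (2002), 185--231.

\bibitem{T1} K.~Tasaka, \emph{Hecke eigenform and double Eisenstein series}, arXiv:1811.03887.

\bibitem{T2} K.~Tasaka, \emph{Catalogue of modular relations for double zeta values}, arXiv:2308.14382.

\bibitem{VZ} M.~Vlasenko, D.~Zagier, \emph{Higher Kronecker ``limit'' formulas for real quadratic fields}, J. Reine Angew. Math. {\bf 679} (2013), 23--64.

\bibitem{Z} D.~Zagier, \emph{Values of zeta functions and their applications}, in: First European Congress of Mathematics, Vol.~II, Progr. Math. {\bf 120}, Birkh\"auser (1994), 497--512.

\end{thebibliography}

\end{document}
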